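\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBH{{\mathbb H}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\Sym{{\mathfrak S}}
\newcommand\sC{{\mathsf C}}
\newcommand\sD{{\mathsf D}}
\newcommand\GL{\operatorname{GL}}
\newcommand\rk{\operatorname{rk}}
\newcommand\diag{\operatorname{diag}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Invariants of quaternionic reflection arrangements]
{A short computation of the invariants in the cohomology of quaternionic reflection arrangements}
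\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a quaternionic reflection group and $M$ the complement of its reflecting hyperplanes. Giordani, R\"ohrle and Schmitt determined the $G$-invariants in $H^*(M;\BBQ)$. We give a short proof of their main theorem, which concerns the imprimitive groups. It works directly with monomials in the Orlik--Solomon algebra and uses no information about parabolic subgroups or their normalizers. It yields the contribution of each flat, the Poincar\'e polynomial and a basis at the same time. We also deduce the Poincar\'e polynomials of the seven primitive groups of rank at least three by hand from known group-theoretic data.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The invariants of a reflection group in the cohomology of its hyperplane complement have been computed for successively larger classes of groups. Arnold \cite{Arn70} treated the symmetric groups and Brieskorn \cite{Bri73} the finite Coxeter groups. For complex reflection groups we refer to Lehrer \cite{Leh04} and to Douglass, Pfeiffer and R\"ohrle \cite{DPR}. The quaternionic case is due to Giordani, R\"ohrle and Schmitt \cite{GRS}, and the purpose of this note is to simplify their argument.

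Let $V=\BBH^n$, viewed as a right vector space, and let $G\leq\GL(V)$ be a finite group generated by reflections. Write $\CA=\CA(G)$ for the set of reflecting hyperplanes, $M(\CA)$ for their complement, and
\[
P(\CA,G;t)=\sum_{k\geq0}\dim H^k(M(\CA);\BBQ)^G\,t^k .
\]
By Cohen's classification \cite{Coh80}, an irreducible group with $n\geq3$ is a complex reflection group, an imprimitive group $G_n(K,H)$, or one of seven primitive groups. The main theorem of \cite{GRS} (Thm.~5.4 and Cor.~5.5 there) determines the contribution of every flat to the invariants of $G_n(K,H)$. The resulting polynomial is
\[
P(\CA,G;t^{1/3})=(1+t)(1+t+\dots+t^{n-2}+mt^{n-1}),\qquad m\in\{1,2,4\},
\]
and the value $m=4$ has no complex counterpart.

The proof in \emph{loc.~cit.}\ first classifies the parabolic subgroups of $G_n(K,H)$ up to conjugacy. It then adapts two lemmas of \cite{DPR} to discard most classes and to describe how the normalizers of the others act, and it concludes by induction with an Euler characteristic identity. Bases are found by a second induction.

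We bypass these steps. The three-term relation rewrites every monomial in terms of paths. Averaging over $G$ kills all but two shapes of monomial in each degree. A single linear form then separates the survivors and shows that, for even $n$, the number $m$ is the index of the subgroup of squares in $K/H$. This is done in Section~\ref{sec:imprim}, whose only input is the presentation of the cohomology ring recalled in Section~\ref{sec:prelim}; see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

The seven primitive groups are settled in \cite[\S6]{GRS} by a machine computation of characters. In Section~\ref{sec:prim} we replace it by a short argument. That section relies on the complex case and on published group-theoretic tables, of which the one from \cite{BST23} was itself obtained by computer. Section~\ref{sec:bases} records the bases.

Several ingredients are borrowed. The basis elements, and the use of the derivation $\partial$ to compare the two top degrees, come from \cite{DPR,GRS}. The rewriting in Lemma~\ref{lem:paths} combines the broken circuit argument for supersolvable arrangements \cite{BZ91} with the familiar passage from trees to paths. Lemma~\ref{lem:vanish} is Arnold's vanishing theorem, for which we include a proof. The linear form in Lemma~\ref{lem:flag} is the pairing with a flag of Schechtman and Varchenko \cite{SV91}. The analogous invariants for trivial $K$ were recently studied by Karn \cite{Kar26}, who obtains their dimensions from symmetric functions.

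\section{Preliminaries}\label{sec:prelim}

\subsection{The cohomology of the complement}
Let $\CA$ be a non-empty finite set of hyperplanes in $V$. A \emph{flat} is an intersection $X$ of members of $\CA$. Its rank $\rk X$ is its codimension over $\BBH$, and $\CA_X$ is the set of hyperplanes containing it. Put $A=H^*(M(\CA);\BBQ)$ and $A^k=H^{3k}(M(\CA);\BBQ)$.

For $Y\in\CA$, let $e_Y\in A^1$ be the pull-back of a fixed generator of $H^3(\BBH^\times)$ along a linear form with kernel $Y$. As $\BBH^\times$ is connected, the choice of form is immaterial. Hence $ge_Y=e_{gY}$ for every $g\in\GL(V)$ permuting $\CA$. Let $\partial$ be the graded derivation of the exterior algebra on the $e_Y$ with $\partial e_Y=1$.

\begin{theorem}[{\cite[Cor.~5.6]{LS01}}]\label{thm:OS}
The ring $A$ is the exterior algebra on the $e_Y$ modulo the ideal generated by the elements $\partial(e_{Y_1}\cdots e_{Y_k})$ with $Y_1,\dots,Y_k$ dependent.
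\end{theorem}

The relations in \cite{LS01} are stated for real subspace arrangements and involve signs, which are the degrees of certain linear isomorphisms. Here these isomorphisms are $\BBH$-linear and $\GL_k(\BBH)$ is connected, so the signs are $+1$.

Thus $A$ is an Orlik--Solomon algebra; see \cite[\S3.1]{OT92}. Dependent monomials vanish, and $A=\bigoplus_X A_X$, where $A_X$ is spanned by the independent monomials whose hyperplanes intersect in $X$. Moreover $A_X\cong H^{3\rk X}(M(\CA_X);\BBQ)$. The derivation $\partial$ descends to $A$ and satisfies
\begin{equation}\label{eq:homotopy}
\partial(e_Ya)+e_Y\,\partial a=a\qquad(a\in A,\ Y\in\CA).
\end{equation}
If $a\in A_X$ and $Y\in\CA_X$, then $e_Ya=0$. So \emph{$\partial$ is injective on $A_X$ for every flat $X\neq V$}.

\subsection{Invariants}
Let $G\leq\GL(V)$ be a finite group permuting $\CA$, and put $\epsilon=\frac1{|G|}\sum_{g\in G}g$. The sum of the $A_X$ over an orbit of flats is induced from the setwise stabilizer $N_G(X)$. Therefore
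\begin{equation}\label{eq:orbits}
A^G=\bigoplus_X\epsilon A_X,\qquad \epsilon\colon A_X^{N_G(X)}\xrightarrow{\ \sim\ }\epsilon A_X,
\end{equation}
where $X$ runs over orbit representatives. The map $\partial$ commutes with $G$. In \eqref{eq:homotopy} we may replace $e_Y$ by the invariant class $\omega=\frac1{|\CA|}\sum_Y e_Y$, so the complex $(A^G,\partial)$ is exact. In particular, a reflection group of rank two with $q$ orbits on $\CA$ has $P(\CA,G;t^{1/3})=1+qt+(q-1)t^2$.

\subsection{The imprimitive groups}
Let $K\leq\BBH^\times$ be finite, let $[K,K]\leq H\leq K$, and let $\Gamma=K\wr\Sym_n$ be the group of monomial matrices with entries in $K$. The group $C=K/H$ is abelian, so multiplying the non-zero entries of a matrix defines a surjective homomorphism
\[
\delta\colon\Gamma\to C .
\]
Its kernel is $G_n(K,H)$. We assume that $H\neq\{1\}$, which is automatic if $K$ is not cyclic. With the convention $x_0=0$, the reflecting hyperplanes of $G_n(K,H)$ are
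\[
x_i=\zeta x_j\qquad(0\leq i,j\leq n,\ i\neq j,\ \zeta\in K),
\]
and $\Gamma$ permutes them.

Recall that $K$ is a cyclic group $\sC_d$, a binary dihedral group $\sD_d$ of order $4d$, or one of the binary polyhedral groups $\mathsf T,\mathsf O,\mathsf I$ of orders $24$, $48$, $120$. Its abelianization is cyclic, except for $\sD_d$ with $d$ even, where it is the Klein four-group.

\section{Invariants of the imprimitive groups}\label{sec:imprim}

Let $G=G_n(K,H)$ with $n\geq2$, and let $\CA=\CA(G)$. We regard the hyperplane $x_i=\zeta x_j$ as an edge between $i$ and $j$ with label $\zeta$, and a monomial in $A$ as a graph on $\{0,1,\dots,n\}$. For $1\leq i\leq n$ let $Y_i$ be the hyperplane $x_{i-1}=x_i$, and let $h_i=e_{Y_i}$. For $J\subseteq\{1,\dots,n\}$ let $h_J$ be the product of the $h_j$, $j\in J$, in increasing order.

\begin{lemma}\label{lem:paths}
The elements $\gamma h_J$, with $\gamma\in\Gamma$ and $J\subseteq\{1,\dots,n\}$, span $A$.
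\end{lemma}

\begin{proof}
Two distinct edges with a common endpoint $j$ can be written as $x_j=\zeta x_i$ and $x_j=\zeta'x_{i'}$. Their intersection lies in the hyperplane $\zeta x_i=\zeta'x_{i'}$, which joins $i$ to $i'$, or $i$ to $0$ if $i=i'$. By Theorem~\ref{thm:OS}, the classes $e,e',e''$ of these three hyperplanes satisfy
\begin{equation}\label{eq:triangle}
ee'=ee''+e''e'.
\end{equation}

If two edges of a monomial have the same larger endpoint, then \eqref{eq:triangle} lowers the sum of the larger endpoints. So $A$ is spanned by monomials whose edges have distinct larger endpoints. These are forests. A diagonal matrix in $\Gamma$, chosen one vertex at a time along each tree, makes all labels of a forest equal to $1$.

Now choose a root in each tree, taking $0$ as the root of its tree. If a vertex has two children, then \eqref{eq:triangle} replaces the forest by two forests in which one of these children hangs below the other. The components are unchanged and the sum of the distances to the roots increases. This process ends with forests in which every tree is a path starting at its root. A permutation of $1,\dots,n$ turns such a monomial into some $\pm h_J$.
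\end{proof}

\begin{lemma}\label{lem:vanish}
If $I\subseteq\{2,\dots,s\}$ has at least two elements, then the average of $h_I$ over $\Sym_s$ is zero.
\end{lemma}

\begin{proof}
We use induction on $s$, and view $h_I$ as a graph on $\{1,\dots,s\}$. If two components are single edges, then a permutation interchanging them sends $h_I$ to $-h_I$. Otherwise some component has at least three vertices. If it has fewer than $s$, we first average over the permutations of that component and apply the induction hypothesis.

This leaves $h_I=h_2\cdots h_s$. For $s=3$ the transposition $(1\,3)$ changes its sign. For $s\geq4$ every term of $\partial h_I$ falls under the previous cases, so $\partial$ annihilates the average of $h_I$. This average lies in $A_X$ for the flat $X=\{x_1=\dots=x_s\}$, and hence is zero.
\end{proof}

We define invariants and flats by
\begin{align*}
u_k&=\epsilon\,h_1\cdots h_k, & X_k&=\{x_1=\dots=x_k=0\} &&(0\leq k\leq n),\\
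v_k&=\epsilon\,h_1\cdots h_{k-1}h_{k+1}, & X'_k&=X_{k-1}\cap\{x_k=x_{k+1}\} &&(1\leq k\leq n-1),
\end{align*}
and put $v_0=0$. Then $u_k\in\epsilon A_{X_k}$ and $v_k\in\epsilon A_{X'_k}$. Since $X_k$ is a coordinate subspace and $X'_k$ is not, they lie in different $\Gamma$-orbits.

Given $J$, let $r\geq0$ be maximal with $\{1,\dots,r\}\subseteq J$. The permutations of $r+1,\dots,n$ lie in $G$ and fix $h_1\cdots h_r$. They act transitively on the edges $x_i=x_j$ with $i,j>r$. Together with Lemma~\ref{lem:vanish}, applied to these coordinates, this gives
\begin{equation}\label{eq:average}
\epsilon h_J=\begin{cases}u_r&\text{if }|J|=r,\\ v_{r+1}&\text{if }|J|=r+1,\\ 0&\text{if }|J|\geq r+2.\end{cases}
\end{equation}
So only the last two terms of $\partial u_k$ and of $\partial v_k$ survive. For all $k\geq1$ for which they are defined,
\begin{equation}\label{eq:boundary}
\partial u_k=(-1)^k(v_{k-1}-u_{k-1}),\qquad \partial v_k=(-1)^k(v_{k-1}-u_{k-1}).
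\end{equation}

The group $\Gamma$ commutes with $\epsilon$ and acts on $A^G$ through $C=\Gamma/G$. Let $D\leq C$ be the subgroup generated by all squares and all $n$-th powers, and put $m=[C:D]$. Thus $D=C$ if $n$ is odd, and $D$ is the subgroup of squares if $n$ is even.

\begin{lemma}\label{lem:flag}
Let $n$ be even. If $c$ runs over coset representatives of $D$ in $C$, then the elements $cv_{n-1}$ are linearly independent.
\end{lemma}

\begin{proof}
Put $F_i=X_i$ for $i$ even and $F_i=X'_i$ for $i$ odd, so that $V=F_0\supset F_1\supset\dots\supset F_n=0$. Let $\pi_i$ be the projection of $A$ onto $A_{F_i}$, and consider the linear form
\[
\varphi=\pi_0\,\partial\,\pi_1\,\partial\cdots\partial\,\pi_{n-1}\colon A\to A_V=\BBQ .
\]
Let $b=h_1\cdots h_{n-2}h_n$. Exactly one term survives each projection, so $\varphi(b)=\pm1$.

Suppose that $\gamma\in\Gamma$ and $\varphi(\gamma b)\neq0$. Then each $\gamma^{-1}F_i$ is an intersection of some of $Y_1,\dots,Y_n$. The only coordinate subspaces among these intersections are the $X_k$, so $\gamma^{-1}F_i=F_i$ for even $i$. For odd $i$, the only intersections strictly between $X_{i-1}$ and $X_{i+1}$ are $X_i$ and $X'_i$. As $\gamma^{-1}F_i$ is not a coordinate subspace, it equals $X_i'=F_i$.

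Thus $\gamma$ stabilizes every $F_i$, and so $\varphi(\gamma b)=\varphi(b)$. Moreover $\gamma$ preserves each pair of coordinates $\{i,i+1\}$ with $i$ odd, and its two non-zero entries on such a pair are equal. Hence $\delta(\gamma)$ is a square. It follows that
\[
\varphi(cv_{n-1})=\frac1{|G|}\sum_{\delta(\gamma)=c}\varphi(\gamma b)
\]
is zero for $c\notin D$ and non-zero for $c=1$. Up to a scalar, the forms $a\mapsto\varphi(c^{-1}a)$ on $A^G$ are therefore dual to the elements $cv_{n-1}$.
\end{proof}

We can now prove the main theorem. Part (2) is \cite[Thm.~5.4]{GRS}, and Table~\ref{tab:main} includes the partitions that label the flats there.

\begin{table}[ht]
\caption{The flats that contribute invariants of $G_n(K,H)$, $n\geq3$.}\label{tab:main}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllc}
\hline
flat & partition & pointwise stabilizer & dimension\\
\hline
$X_k$, $0\leq k\leq n-1$ & $(1^{n-k})$ & $G_k(K,H)$ & $1$\\
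$X'_k$, $1\leq k\leq n-2$ & $(2\,1^{n-k-1})$ & $G_{k-1}(K,H)\times\Sym_2$ & $1$\\
$X'_{n-1}$ & $(2)$ & $G_{n-2}(K,H)\times\Sym_2$ & $m$\\
$X_n$ & $\emptyset$ & $G_n(K,H)$ & $m$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
Let $G=G_n(K,H)$ with $n\geq2$ and $H\neq\{1\}$.
\begin{enumerate}[(1)]
\item If $c$ runs over coset representatives of $D$ in $C$, then the elements
\[
u_k\ \ (0\leq k\leq n-1),\qquad v_k\ \ (1\leq k\leq n-2),\qquad cv_{n-1},\qquad cu_n
\]
form a basis of $H^*(M(\CA);\BBQ)^G$.
\item Let $n\geq3$. Then $H^{3\rk X}(M(\CA_X);\BBQ)^{N_G(X)}$ is non-zero if and only if the flat $X$ is $G$-conjugate to one in Table~\ref{tab:main}, and its dimension is as listed there.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:paths} and \eqref{eq:average}, the $C$-translates of the $u_k$ and $v_k$ span $A^G$. The matrices $\diag(1,\dots,1,\zeta)$ show that $C$ fixes $u_k$ for $k<n$ and $v_k$ for $k<n-1$. The matrices $\diag(1,\dots,1,\zeta,\zeta)$ and $\diag(\zeta,\dots,\zeta)$ show that $D$ fixes $v_{n-1}$. Then $D$ fixes $\partial u_n$ by \eqref{eq:boundary}, and so it fixes $u_n$, because $\partial$ is injective on $A^n=A_{X_n}$. Hence the listed elements span.

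The translates of $u_k$ and those of $v_k$ lie in different summands of \eqref{eq:orbits}. Starting from $u_0=1$, formula \eqref{eq:boundary} therefore shows inductively that $u_k$ and $v_k$ are non-zero for $k\geq1$. The $cv_{n-1}$ are independent, by Lemma~\ref{lem:flag} if $n$ is even and because $m=1$ if $n$ is odd. Since $\partial(cu_n)=\pm(cv_{n-1}-u_{n-1})$, the $cu_n$ are independent too. This proves (1).

For $n\geq3$, each $c$ is represented by a matrix $\diag(\xi,1,\dots,1)$, which stabilizes $X'_{n-1}$ and $X_n$. So every basis element lies in $\epsilon A_X$ for the corresponding flat $X$ of the table, and (2) follows from \eqref{eq:orbits}.
\end{proof}

\begin{corollary}[{\cite[Cor.~5.5]{GRS}}]\label{cor:main}
For $G=G_n(K,H)$ with $n\geq2$ and $H\neq\{1\}$ we have
\[
P(\CA,G;t^{1/3})=1+2t+\dots+2t^{n-2}+(m+1)t^{n-1}+mt^n .
\]
Here $m=1$ if $n$ or $[K:H]$ is odd. If both are even, then $m=2$ if $K/H$ is cyclic, and $m=4$ otherwise.
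\end{corollary}

\begin{proof}
Count the basis elements in each degree. The values of $m$ follow because $C$ is cyclic or the Klein four-group.
\end{proof}

\begin{remark}
We did not assume that $K$ is non-cyclic. The argument thus also covers the complex reflection groups $G(r,p,n)=G_n(\sC_r,\sC_{r/p})$ with $p<r$.
\end{remark}

\section{Invariants of the primitive groups}\label{sec:prim}

Let $G$ be one of the seven primitive groups of rank $n\geq3$, taken to be unitary. A \emph{root line} is the orthogonal complement of a reflecting hyperplane. We use the following known facts.

\begin{enumerate}[(a)]
\item The reflections of $G$ are involutions and form one conjugacy class, and $-1\in G$. The group is defined over the quaternions with coefficients in $\BBQ(\sqrt5)$, so the character $\chi$ of $V|_\BBC$ has values in $\BBQ(\sqrt5)$. The numbers $|G|$ and $|\CA|$ are as in Table~\ref{tab:prim}. See \cite[\S4]{Coh80}.
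\item The maximal parabolic subgroups of $G$, that is, the pointwise stabilizers of the flats of rank $n-1$, have the types listed in the last two columns of Table~\ref{tab:prim}. See \cite[\S7.2]{BST23}, and also \cite{GG25,RS26} for further work on these flats.
\item The complex reflection groups $G(r,r,k)$, with $k\geq3$ or $r\geq3$, have no invariants in top degree when $k\geq2$ and $r$ or $k$ is odd. This includes $\Sym_5=G(1,1,5)$. For the Coxeter group $H_3$ the invariants in top degree have dimension one. See \cite{Bri73,DPR}.
\end{enumerate}
By Theorem~\ref{thm:OS}, (c) holds equally over $\BBH$. A direct product has no invariants in top degree if one factor has none. So no group in the last column of Table~\ref{tab:prim} has any.

\begin{table}[ht]
\caption{The primitive groups and their maximal parabolic subgroups.}\label{tab:prim}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcrrlp{6.3cm}}
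\hline
$G$ & $n$ & $|G|$ & $|\CA|$ & $P$ & other types\\
\hline
$W(Q)$ & 3 & 12096 & 63 & $G_2(\sC_4,\sC_2)$ & $G(3,3,2)$\\
$W(R)$ & 3 & 1209600 & 315 & $G_2(\sD_2,\sC_2)$ & $G(3,3,2)$, $G(5,5,2)$\\
$W(S_1)$ & 4 & 6912 & 36 & $\sC_2\times\sC_2\times\sC_2$ & $G(2,2,3)$, $G(3,3,3)$\\
$W(S_2)$ & 4 & 82944 & 72 & $G_3(\sC_2,\sC_2)$ & $\sC_2\times G(3,3,2)$, $G(r,r,3)$ ($r=2,3,4$)\\
$W(S_3)$ & 4 & 3317760 & 180 & $G_3(\sD_2,\sC_2)$ & $\sC_2\times G(3,3,2)$, $G(r,r,3)$ ($r=2,3$)\\
$W(T)$ & 4 & 2592000 & 180 & $H_3$ & $\sC_2\times G(r,r,2)$ ($r=3,5$),\newline $G(r,r,3)$ ($r=2,3,5$)\\
$W(U)$ & 5 & 27371520 & 165 & $W(S_1)$ & $\sC_2\times G(r,r,3)$ ($r=2,3$),\newline $\Sym_5$, $G(3,3,4)$\\
\hline
\end{tabular}
\end{table}

Each group $P$ in the table contains $-1$ in its own reflection representation. Multiplying this element by $-1\in G$ gives a reflection whose root line is the fixed space of $P$. So the flats of type $P$ are exactly the root lines. Fix a root line $\ell$, with reflection $s$, pointwise stabilizer $P$ and setwise stabilizer $N$. The characters of $N$ on $\ell$ and on $\ell^\perp$ are $\frac12(\chi(g)\mp\chi(gs))$, so they too have values in $\BBQ(\sqrt5)$. Put $b_k=\dim(A^k)^G$. Then $b_0=b_1=1$.

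\begin{lemma}\label{lem:b2}
We have $b_2=0$.
\end{lemma}

\begin{proof}
Let $X$ be a flat of rank two. By exactness of $\partial$ for $\CA_X$, the number of $N_G(X)$-orbits on $\CA_X$ is $1+\dim\epsilon A_X$. Call $X$ \emph{even} if $X^\perp$ contains two orthogonal root lines. If $X$ is not even, then any two reflections fixing $X$ have a product of odd order, so they are conjugate in $N_G(X)$ and $\epsilon A_X=0$.

If $X$ is even, then $G$ contains the element acting as $-1$ on $X^\perp$ and as $1$ on $X$. So each root line in $X^\perp$ is orthogonal to exactly one other root line in $X^\perp$. The pairs $(X,Y)$ with $X$ even and $Y\in\CA_X$ thus correspond to the ordered pairs of orthogonal root lines. Counting orbits gives
\[
b_2=\alpha-\beta,
\]
where $\alpha$ is the number of $N$-orbits on the root lines of $P$, and $\beta\geq1$ is the number of $G$-orbits of even flats.

For $W(T)$ and $W(U)$, the group $P$ is transitive on its root lines, so $\alpha=1$. For $W(S_2)$ and $W(S_3)$ it has two orbits, so $\alpha\leq2$. Here $\beta\geq2$, since the even flats $X_2$ and $X'_2$ of $P$ lie in different numbers of hyperplanes.

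For $W(Q)$ and $W(R)$, put $p=3$ and $p=5$, respectively. The root lines of $P$ form $p$ orbits of size two under $P$, and $p$ divides $|N|=|G|/|\CA|$. Let $g\in N$ have order $p$. If $g$ permutes these orbits non-trivially, then $\alpha=1$. Otherwise $g$ fixes each root line of $P$, and so commutes with $G_2(\sC_4,\sC_2)\leq P$. It then acts on $\ell^\perp$ as $\diag(\lambda,\lambda)$ with $\lambda\in\BBC$ and $\lambda^p=1$. We have $\lambda\neq1$, as no reflection has order $p$. The product of $g$ with $\diag(\mathbf i,\mathbf i)\in P$ has trace $4\operatorname{Re}(\mathbf i\lambda)\notin\BBQ(\sqrt5)$ on $\ell^\perp$, a contradiction.

For $W(S_1)$, the table shows that the parabolic subgroups of rank two are $\sC_2\times\sC_2$ and $\Sym_3$, and that each root line is orthogonal to just three others. Given two orthogonal root lines, choose a third that is orthogonal to neither. The three reflections satisfy the Coxeter relations of $\Sym_4$, whose longest element interchanges the two given lines. So $\epsilon A_X=0$ for even $X$ as well.
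\end{proof}

\begin{theorem}[{\cite[\S6]{GRS}}]\label{thm:prim}
For $W(Q)$ and $W(R)$ we have $P(\CA,G;t^{1/3})=1+t$. For the other five groups, $P(\CA,G;t^{1/3})=1+t+t^{n-1}+t^n$.
\end{theorem}

\begin{proof}
Exactness gives $\sum_k(-1)^kb_k=0$, so it suffices to find $b_k$ for $k<n$. For $n=3$ we are done by Lemma~\ref{lem:b2}. Let $n\geq4$, and treat $W(U)$ last.

By (b) and (c), $b_{n-1}=\dim A_\ell^N$. The space $A_\ell^P$ has dimension one. This is clear for $\sC_2\times\sC_2\times\sC_2$, and it follows from Corollary~\ref{cor:main}, from (c), or from the result for $W(S_1)$ in the other cases. The group $N/P$ acts faithfully on $\ell$, so it embeds in $\BBH^\times$. By the table it has order $24$ or $120$. It has no element of order $12$, since such an element has trace $\pm\sqrt3$. Hence it is neither cyclic nor binary dihedral, and so it is $\mathsf T$ or $\mathsf I$. These groups have no subgroup of index two, so they act trivially on the rational line $A_\ell^P$. Thus $b_{n-1}=1$.

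It remains to show that $b_3=0$ for $W(U)$. By (b), its parabolic subgroups of rank three have the types $\sC_2\times G(3,3,2)$, $G(2,2,3)$, $G(3,3,3)$ and $\sC_2\times\sC_2\times\sC_2$. By (c), only the last can contribute. In that case $A_X$ is spanned by the monomial of three orthogonal root lines. The pointwise stabilizer of the first is $W(S_1)$, and by the proof of Lemma~\ref{lem:b2} it contains an element interchanging the other two. Hence $\epsilon A_X=0$.
\end{proof}

\section{Bases}\label{sec:bases}

Let $G=G_n(K,H)$ with $n\geq3$. If $m=1$, the basis in Theorem~\ref{thm:main} consists of the $u_k$ and the $v_k$ with $v_0$ omitted. If $m>1$, then $n\geq4$. Write $h_2^\xi$ for the class of the hyperplane $x_1=\xi x_2$. Representing $c=\xi H$ by $\diag(\xi,1,\dots,1)$, we get
\[
cu_n=\epsilon\,h_1h_2^\xi h_3\cdots h_n,\qquad cv_{n-1}=\epsilon\,h_1h_2^\xi h_3\cdots h_{n-2}h_n .
\]
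So Theorem~\ref{thm:main} gives the basis of \cite[Thm.~7.1]{GRS}. By \eqref{eq:orbits}, averaging the same monomials over $N_G(X)$ gives bases of the individual spaces $A_X^{N_G(X)}$.

For the primitive groups, $1$ and $\omega$ span the invariants in $A^0$ and $A^1$. If $n\geq4$ and $a$ spans $A_\ell^P$, then $\epsilon a$ and $\omega\cdot\epsilon a$ complete them to a basis. Indeed, $\partial\epsilon a=0$ because $b_{n-2}=0$, and hence $\partial(\omega\cdot\epsilon a)=\epsilon a\neq0$.

\end{document}
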